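\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{epigraph}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SG}{\mathcal{S}(G)}
\newcommand{\Ra}{\mathrm{R}_{\mathrm{a}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
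\title{Invariant Random Subgroups and Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Duchesne and L\'ecureux proved that an amenable invariant random subgroup (IRS) of a locally compact second countable group lies in the amenable radical. We extend this to a theorem on the amenable subgroups of an arbitrary IRS, and we study when the radical can be replaced by a smaller one. A compact IRS lies in the locally elliptic radical, and in a compact normal subgroup if it is ergodic and the group is compactly generated. This answers questions of Cohen, Gl\"ockner, Goffer and Lederle. In contrast, we construct an infinite $2$-generated group, not elementary amenable, that is spanned by a locally finite IRS. We also extend the theorem of Bader, Duchesne and L\'ecureux on property (T) to all compactly generated groups.
\end{abstract}
\maketitle

\epigraph{\it In this world nothing can be said to be certain, except death and taxes.}{--- Benjamin Franklin}

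\section{Introduction}

\subsection{Invariant random subgroups}
Throughout, $G$ is a locally compact second countable group and $\SG$ is the compact metrizable space of its closed subgroups, with the Chabauty topology. In this topology, meeting a given open subset of $G$ is an open condition, and meeting a given compact subset is a closed condition. If $H_n\to H$, every element of $H$ is the limit of a sequence $h_n\in H_n$.

\begin{definition}[\cite{AGV}]
An \emph{invariant random subgroup} (IRS) of $G$ is a conjugation-invariant Borel probability measure $\mu$ on $\SG$. Its \emph{normal closure} is the smallest closed subgroup $N$ containing $\mu$-almost every $H$. The IRS is \emph{spanning} if $N=G$.
\end{definition}

The subgroup $N$ exists and is normal \cite[Lemma 3.1]{BDL}. We call an IRS amenable, compact, and so on, if almost every $H$ is. The theme of this paper is how much $H$ and the ambient group know about each other.

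\subsection{Amenability}
A closed subgroup $L\le G$ is \emph{relatively amenable} in $G$ if it has a fixed point in every non-empty convex compact $G$-space \cite{CM}. Amenable subgroups have this property. We write $\Ra(G)$ for the amenable radical, that is, the largest amenable closed normal subgroup. Our starting point is the following result, which answered a question from \cite{AGV}.

\begin{theorem}[Bader--Duchesne--L\'ecureux {\cite[Theorem 1.4]{BDL}}]\label{bdl}
The normal closure of a relatively amenable IRS of $G$ is contained in $\Ra(G)$.
\end{theorem}

For countable groups this theorem has operator-algebraic extensions \cite{BKKO,AHO}, while its analogue for stationary random subgroups is false \cite{CGS}. Recently Amrutam and Kalantar \cite{AK} used the method of \cite{BDL} to prove that an IRS of a countable $C^*$-simple group is almost surely $C^*$-simple.

Our first theorem contains both Theorem \ref{bdl} and the result of \cite{AK}, and it puts no restriction on the group or on the IRS. A \emph{boundary} of $G$ is a compact $G$-space $X$ such that $\Prob(X)$ has no proper non-empty invariant closed convex subset. Factors of boundaries are boundaries, and there is a universal one, the Furstenberg boundary $\partial G$ \cite{Gl}. The kernel of the action on $\partial G$ is $\Ra(G)$ \cite{Fu}.

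\begin{theorem}\label{main}
Let $\mu$ be any IRS of $G$. Almost every $H$ has the following property. Let $L\le H$ be a closed subgroup, and assume that $L$ is relatively amenable in $H$ or that $H$ is relatively amenable in $G$. Then for every $x\in\partial G$, some limit of $H$-conjugates of $L$ fixes $x$.
\end{theorem}

Taking $L=H$ gives Theorem \ref{bdl}. A closed subgroup of $H$ is called \emph{confined} in $H$ if the trivial group is not a limit of its $H$-conjugates.

\begin{corollary}\label{cor:rad}
For any IRS of $G$, almost surely $\Ra(H)=H\cap\Ra(G)$. If some point of $\partial G$ has trivial stabilizer, then almost surely no relatively amenable subgroup of $H$ is confined in $H$.
\end{corollary}

For countable groups, the second assertion is the theorem of \cite{AK}, by the criteria for $C^*$-simplicity in \cite{KK,Ke}. In that setting we obtain an exact formula, with no simplicity assumption. For a countable group $\Gamma$, let $\cA_\Gamma$ be the set of stabilizers of points of $\partial\Gamma$.

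\begin{corollary}\label{cor:urs}
For any IRS of a countable group $G$, almost surely $\cA_H=\{H\cap K;\ K\in\cA_G\}$.
\end{corollary}

\subsection{Smaller radicals}
One may also try to strengthen the conclusion of Theorem \ref{bdl} when $H$ is much smaller than a general amenable group. A locally compact group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup; for discrete groups this means locally finite. The largest locally elliptic closed normal subgroup of $G$ is its \emph{locally elliptic radical}.

Following a suggestion of Caprace, Cohen, Gl\"ockner, Goffer and Lederle \cite{CGGL} studied compact IRSs. They showed that an ergodic one has compact normal closure in real Lie groups, compactly generated $p$-adic Lie groups, hyperbolic groups and groups with infinitely many ends. They asked whether this holds in every compactly generated group, and whether a compact IRS always lies in the locally elliptic radical \cite[Questions 1.5 and 1.6]{CGGL}. Both answers are positive.

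\begin{theorem}\label{compact}
Let $\mu$ be a compact IRS of $G$, with normal closure $N$.
\begin{enumerate}[(1)]
\item The group $N$ is locally elliptic.
\item If $G$ is compactly generated, every compact subset of $N$ lies in a compact normal subgroup of $G$. If moreover $\mu$ is ergodic, then $N$ is compact.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lattice}
If $G$ is compactly generated, a compact subgroup normalized by a lattice of $G$ is contained in a compact normal subgroup of $G$.
\end{corollary}

The remaining part of \cite[Question 1.6]{CGGL} asks whether $N$ always lies in the closure of the union of the compact normal subgroups. It does not.

\begin{proposition}\label{nonormal}
There is a group $G$ with a non-trivial compact IRS and no non-trivial compact normal subgroup.
\end{proposition}

Theorems \ref{bdl} and \ref{compact} suggest a cleaner statement: a locally elliptic IRS should lie in the locally elliptic radical. We show that this fails, already for finitely generated groups.

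\begin{theorem}\label{locfin}
There are an infinite residually finite group $G$, generated by two elements $a$ and $b$, and an ergodic IRS of $G$ such that $H$ is almost surely locally finite and contains each of $a$ and $b$ with probability greater than $1/3$. This IRS is spanning, and $G$ is amenable but not elementary amenable.
\end{theorem}

Thus in Theorem \ref{bdl} the word ``amenable'' can be replaced neither by ``locally finite'' nor by ``elementary amenable''.

\subsection{Kazhdan property (T)}
A closed subgroup $H\le G$ has \emph{relative property (T)} if it fixes a non-zero vector in every unitary representation of $G$ that almost has invariant vectors. By \cite[Theorem 1.11]{BDL}, a finitely generated group with a spanning IRS with relative property (T) has property (T). The tool behind Theorem \ref{compact} removes discreteness and also covers IRSs that are not spanning.

\begin{theorem}\label{T}
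Let $\mu$ be an IRS of $G$ with relative property (T), and let $M$ be a compactly generated closed subgroup of its normal closure. Then $M$ has relative property (T) in $G$. If $G$ is compactly generated, so does the closed normal subgroup generated by $M$. In particular, a compactly generated group with a spanning IRS with relative property (T) has property (T).
\end{theorem}

\begin{remarks}
\begin{enumerate}[(1)]
\item Compact generation is needed in Theorem \ref{compact}(2) and in the last assertion of Theorem \ref{T}, even for ergodic IRSs. Indeed \cite[Example 1.4]{CGGL} gives a non-compact amenable group with a spanning ergodic compact IRS.
\item We do not settle the question of \cite{CM} whether relatively amenable subgroups are always amenable, and nothing below depends on it.
\end{enumerate}
\end{remarks}

\noindent\textbf{Structure of the paper.} Sections \ref{convex} and \ref{proj} contain the two tools: a lemma on random convex sets and a spectral gap for the averaged projection of an IRS. Theorem \ref{main} is proved in Section \ref{amen} and Theorem \ref{compact} in Section \ref{cpt}. Section \ref{lf} contains the construction for Theorem \ref{locfin} and can be read separately. Section \ref{kazhdan} treats property (T).

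\section{Convex sets of measures on a boundary}\label{convex}

In this section $X$ is a metrizable boundary of $G$. Let $\cC$ be the set of non-empty closed convex subsets of $\Prob(X)$, with the topology generated by the functions $C\mapsto\max_{\nu\in C}\nu(f)$ for $f\in C(X,\mathbb R)$. The group $G$ acts continuously on $\cC$. By \cite[Lemmas 2.1 and 2.3]{BDL}, the space $\cC$ is compact and metrizable, countably many of these functions define its topology, and its only $G$-invariant Borel probability measure is the Dirac mass at $\Prob(X)$.

The next lemma is the form in which we use this. The passage from convex hulls to Dirac masses follows \cite{AK}.

\begin{lemma}\label{dirac}
Let $\mu$ be an IRS, and let $R\subseteq\SG\times\Prob(X)$ be a $G$-invariant analytic set whose fibre $R_H$ is almost surely non-empty. Then for almost every $H$, the closure of $R_H$ contains $\delta_x$ for all $x\in X$.
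\end{lemma}

\begin{proof}
For $f\in C(X,\mathbb R)$, the function $H\mapsto\sup_{\nu\in R_H}\nu(f)$ has analytic superlevel sets, so it is $\mu$-measurable \cite[Theorem 21.10]{Kec}. Hence the map sending $H$ to the closed convex hull of $R_H$ is $\mu$-measurable. It is equivariant, so it pushes $\mu$ to an invariant measure on $\cC$. Therefore this hull is almost surely $\Prob(X)$. For such an $H$ and any $x$, we get $\inf_{\nu\in R_H}\int d(x,y)\,d\nu(y)=0$, so $\delta_x$ is in the closure of $R_H$.
\end{proof}

Call $C\in\cC$ \emph{$H$-irreducible} if it is minimal among the $H$-invariant elements of $\cC$. Such sets exist by Zorn's lemma.

\begin{lemma}\label{irred}
The pairs $(H,C)$ such that $C$ is $H$-irreducible form a Borel subset of $\SG\times\cC$.
\end{lemma}

\begin{proof}
The set $I$ of pairs such that $C$ is $H$-invariant is closed. Fix a metric on $\cC$. For each $n$, the triples $(H,C,C')$ with $(H,C')\in I$, $C'\subseteq C$ and $d(C,C')\ge1/n$ form a compact set. Removing from $I$ the projections of these compact sets leaves exactly the irreducible pairs.
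\end{proof}

\section{The averaged projection of an IRS}\label{proj}

Fix an IRS $\mu$ with normal closure $N$, and let $\Sigma$ be the union of the subgroups in $\supp\mu$. Then $\Sigma$ is symmetric and generates a dense subgroup of $N$. For $B$ open in $N$, put
\[p(B)=\mu(\{H;\ H\cap B\neq\emptyset\}).\]
This number is positive whenever $B$ meets $\Sigma$.

Let $(\pi,\cH)$ be a unitary representation of $G$ on a separable Hilbert space. Let $P_H$ be the orthogonal projection onto the space $\cH^H$ of $H$-fixed vectors. If $H_n\to H$, every weak limit of unit vectors $\eta_n\in\cH^{H_n}$ lies in $\cH^H$. Hence $H\mapsto\|P_H\xi\|$ is upper semicontinuous for each $\xi$, and we can define
\[P=\int P_H\,d\mu(H).\]
We have $0\le P\le1$, and $P$ commutes with $\pi(G)$ because $\mu$ is invariant. The operator $P$ of a subrepresentation is the restriction of $P$.

If $P$ is close to $1$, then every vector is nearly fixed by most $H$. The point of this section is to test this on coboundaries, which tend to be orthogonal to fixed vectors.

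\begin{lemma}\label{test}
Let $B$ be open in $N$, and suppose $P\ge1-\delta$ with $\delta<\frac34p(B)$. Let $h\in B$ and $\xi\in\cH$ satisfy
\[\|\pi(h')\xi-\pi(h)\xi\|\le\tfrac12\|\pi(h)\xi-\xi\|\qquad\text{for all }h'\in B.\]
Then $\pi(h)\xi=\xi$.
\end{lemma}

\begin{proof}
Let $\zeta=\pi(h)\xi-\xi$. If $H$ contains some $h'\in B$, then $P_H(\pi(h')\xi-\xi)=0$, so $\|P_H\zeta\|\le\frac12\|\zeta\|$. Integrating gives $\langle P\zeta,\zeta\rangle\le(1-\frac34p(B))\|\zeta\|^2$, which forces $\zeta=0$.
\end{proof}

Let $M$ be a compactly generated open subgroup of $N$, and fix a left Haar measure on $N$. Choose a compactly supported continuous probability density $f$ on $M$ that is positive at $e$ and on a compact generating set, and put $m=f^**f$. The support $S$ of $m$ is a compact symmetric identity neighbourhood in $N$ that generates $M$. The operator $\pi(m)$ is a positive contraction whose fixed vectors are exactly those of $M$.

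\begin{proposition}\label{gap}
There is $\delta>0$ such that the following holds for every $\pi$ with $P\ge1-\delta$.
\begin{enumerate}[(1)]
\item On the orthogonal complement of $\cH^M$ we have $\pi(m)\le1/2$.
\item If $G$ is compactly generated, then $\cH^M$ is $G$-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first choose $\delta$. Write $gm$ for the left translate of $m$ by $g\in N$, and let $W$ be the set of $g$ in the interior of $S$ with $\|gm-m\|_1<1/16$. Since $\Sigma$ generates a dense subgroup of $N$, there are a finite set $E\subseteq\Sigma$ and $k\ge1$ with $S\subseteq E^kW$. Let $W'$ be the set of $g\in W$ with $\|gm-m\|_1<1/(32k)$. Take $\delta>0$ smaller than $\frac34p(hW')$ for all $h\in E$.

It suffices to show that the spectrum of $\pi(m)$ does not meet the open interval $(1/2,1)$. Suppose it contains a point $t$ of this interval, and choose a unit vector $\xi$ with
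\[\|\pi(m)\xi-t\xi\|\le\frac{1-t}{64k}.\]
Put $b(g)=\pi(g)\xi-\xi$ and $\Delta=\max_{g\in S}\|b(g)\|$. Then $\Delta\ge\|\pi(m)\xi-\xi\|\ge(1-t)/2>0$. The function $\|b\|$ is subadditive, so it is at most $2\Delta$ on $S^2$. For $g\in S$, the function $gm-m$ has integral zero and is supported in $S^2$. Hence
\[\|\pi(g)\pi(m)\xi-\pi(m)\xi\|=\Big\|\int(gm-m)(x)\,b(x)\,dx\Big\|\le2\Delta\|gm-m\|_1 .\]
Replacing $\pi(m)\xi$ by $t\xi$ and using $t>1/2$, we get
\[\|b(g)\|\le4\Delta\|gm-m\|_1+4\|\pi(m)\xi-t\xi\|\le\Big(4\|gm-m\|_1+\frac1{8k}\Big)\Delta .\]
So $\|b\|\le\Delta/2$ on $W$ and $\|b\|\le\Delta/(4k)$ on $W'$.

Since $S\subseteq E^kW$, the first bound yields $h\in E$ with $\|b(h)\|\ge\Delta/(2k)$. By the second bound, for $g\in W'$ we have
\[\|\pi(hg)\xi-\pi(h)\xi\|=\|b(g)\|\le\tfrac12\|b(h)\|.\]
Lemma \ref{test} with $B=hW'$ gives $b(h)=0$, a contradiction.

(2) Let $Q$ be a compact symmetric generating set of $G$. The union $K$ of the sets $g^{-1}Sg$, for $g\in Q$, is a compact subset of $N$. So $K\subseteq\langle E'\rangle M$ for some finite set $E'\subseteq\Sigma$. Decrease $\delta$ so that $\delta<\frac34p(hM)$ for all $h\in E'$. Let $\xi\in\cH^M$. Lemma \ref{test} with $B=hM$ shows that each $h\in E'$ fixes $\xi$. Hence $K$ fixes $\xi$, which means that $\pi(g)\xi\in\cH^M$ for all $g\in Q$.
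\end{proof}

\begin{corollary}\label{fixed}
Suppose there are unit vectors $\xi_n\in\cH$ such that $\|\pi(g)\xi_n-\xi_n\|\to0$ uniformly on compact subsets of $N$, and $\|P_H\xi_n\|\to1$ for almost every $H$. Then every compactly generated open subgroup $M$ of $N$ fixes a non-zero vector. If $G$ is compactly generated, so does the normal subgroup of $G$ generated by $M$.
\end{corollary}

\begin{proof}
Take $\delta$ from Proposition \ref{gap}. The spectral subspace $\cH_0$ of $P$ for the interval $[1-\delta,1]$ is $G$-invariant, and the proposition applies to it. Let $\eta_n$ be the projection of $\xi_n$ to $\cH_0$. By dominated convergence,
\[\delta\|\xi_n-\eta_n\|^2\le1-\langle P\xi_n,\xi_n\rangle\to0 .\]
Therefore $\langle\pi(m)\eta_n,\eta_n\rangle\to1$, and part (1) shows that $\cH_0^M\ne0$. If $G$ is compactly generated, this space is $G$-invariant by part (2), so all conjugates of $M$ fix it pointwise.
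\end{proof}

\section{Amenable subgroups of IRSs}\label{amen}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the statement with $\partial G$ replaced by a metrizable boundary $X$. If $H$ fixes a measure on $X$, let $R_H$ be the set of $H$-fixed measures. Otherwise let $R_H$ be the union of the $H$-irreducible sets. Fixing a measure is a closed condition on $H$. So by Lemma \ref{irred} these are the fibres of a $G$-invariant analytic set, and they are non-empty. Let $H$ satisfy the conclusion of Lemma \ref{dirac}, and let $L$ be as in the theorem.

Every $\nu\in R_H$ lies in an $H$-irreducible set in which $L$ has a fixed point. Indeed, if $H$ fixes a measure we take $\{\nu\}$. If not, then $H$ is not relatively amenable in $G$, so $L$ is relatively amenable in $H$.

Let $x\in X$ and put $f=d(x,\cdot)$. For each $n$ there is an $H$-irreducible set $C_n$ containing an $L$-fixed measure $\nu_n$ and a measure $\nu$ with $\nu(f)<1/n$. By irreducibility, $C_n$ is the closed convex hull of $H\nu_n$. Hence $(h_n\nu_n)(f)<1/n$ for some $h_n\in H$, and $h_n\nu_n\to\delta_x$. Since $h_nLh_n^{-1}$ fixes $h_n\nu_n$, every limit point of the sequence $(h_nLh_n^{-1})$ fixes $x$.

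We now pass to $\partial G$. Fix a countable basis of relatively compact open subsets of $G$, and let $\mathcal Q$ be the set of finite unions of their closures. Suppose that $Q\in\mathcal Q$ is disjoint from the stabilizer $G_x$ of some $x\in\partial G$. By compactness, finitely many continuous functions on $\partial G$ separate $x$ from all points of $Qx$. They generate a separable $G$-invariant unital subalgebra of $C(\partial G)$. Its spectrum is a metrizable boundary $X_Q$ with a point $y_Q$ whose stabilizer is disjoint from $Q$. Almost every $H$ satisfies the first part of the proof for all of these countably many boundaries.

Fix such an $H$, a subgroup $L$ as in the theorem, and $x\in\partial G$. Let $\cU$ be the closure of the $H$-conjugacy class of $L$, and suppose that no member of $\cU$ is contained in $G_x$. Then each member meets a basic open set whose closure is disjoint from $G_x$. As $\cU$ is compact, some $Q\in\mathcal Q$ is disjoint from $G_x$ and meets all members of $\cU$. But some member of $\cU$ fixes $y_Q$ and so is disjoint from $Q$, a contradiction.
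\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rad}]
Theorem \ref{main} for $L=\Ra(H)$ shows that $\Ra(H)$ acts trivially on $\partial G$, so it lies in $\Ra(G)$. Conversely, $H\cap\Ra(G)$ is amenable and normal in $H$. The second assertion is Theorem \ref{main} at a point with trivial stabilizer.
\end{proof}

For the next proof, recall that a \emph{uniformly recurrent subgroup} (URS) of a countable group $\Gamma$ is a minimal non-empty closed invariant subset of $\mathcal S(\Gamma)$. Write $\cU\preccurlyeq\cU'$ if some member of $\cU$ is contained in some member of $\cU'$. By \cite[\S2]{LBMB}, this is a partial order on URSs, the set $\cA_\Gamma$ is the largest URS consisting of amenable subgroups, and $\cA_\Gamma$ is a boundary of $\Gamma$. By \cite[\S3]{AK}, the map $H\mapsto\cA_H$ from $\mathcal S(\Gamma)$ to the space of compact subsets of $\mathcal S(\Gamma)$ is Borel and equivariant.

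\begin{proof}[Proof of Corollary \ref{cor:urs}]
The set $\mathcal K_H=\{H\cap K;\ K\in\cA_G\}$ is closed, $H$-invariant and consists of amenable groups. It therefore contains a URS $\cU$ of $H$, and $\cU\preccurlyeq\cA_H$. Theorem \ref{main}, applied to some $L\in\cA_H$, shows that almost surely every member of $\mathcal K_H$ contains a member of $\cA_H$. Thus $\cU=\cA_H$, and $\cA_H\subseteq\mathcal K_H$.

In particular, the closed set $\{K\in\cA_G;\ H\cap K\in\cA_H\}$ is almost surely non-empty. Apply Lemma \ref{dirac} to the boundary $\cA_G$, with $R_H$ the set of Dirac masses at the points of this closed set. We find that it is almost surely all of $\cA_G$, which is the reverse inclusion.
\end{proof}

\section{Compact IRSs}\label{cpt}

\begin{proof}[Proof of Theorem \ref{compact}]
By Theorem \ref{bdl}, the group $N$ is amenable. By Reiter's property, there are probability densities $f_n$ on $N$ with $\|gf_n-f_n\|_1\to0$ uniformly on compact subsets of $N$. Fix a probability density $u$ on $G$, and consider the unit vectors $\xi_n=(f_n*u)^{1/2}$ in the left regular representation $\lambda$ of $G$. For $g\in N$,
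\[\|\lambda(g)\xi_n-\xi_n\|_2^2\le\|gf_n-f_n\|_1 .\]
For a compact subgroup $H\le N$, the vector $P_H\xi_n$ is the average of the $H$-orbit of $\xi_n$, so $\|P_H\xi_n-\xi_n\|\to0$. Thus Corollary \ref{fixed} applies to $\lambda$.

The matrix coefficients of $\lambda$ vanish at infinity, so a closed subgroup that fixes a non-zero vector is compact. Any compact subset of $N$ lies in a compactly generated open subgroup $M$ of $N$, and we have just seen that $M$ is compact. This proves (1).

If $G$ is compactly generated, the normal subgroup of $G$ generated by $M$ is open in $N$, hence closed, and it is compact for the same reason. So there are compact normal subgroups $M_1,M_2,\dots$ of $G$ such that each compact subset of $N$ lies in one of them. Almost every $H$ lies in some $M_j$, and each event $\{H\le M_j\}$ is invariant. If $\mu$ is ergodic, one of these events has measure one, and then $N\le M_j$.
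\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Let a lattice $\Gamma$ normalize the compact subgroup $K$. The image of the invariant probability measure on $G/\Gamma$ under $g\Gamma\mapsto gKg^{-1}$ is an ergodic compact IRS, and its normal closure contains $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonormal}]
Let $\Omega$ be $\{0,1\}^\N$ with the constant sequence $1^\infty$ removed, endowed with the uniform Bernoulli measure. It is the disjoint union of the cylinders $E_n=[1^{n-1}0]$ for $n\ge1$. Let $\Lambda$ be the countable discrete group of those homeomorphisms of $\Omega$ which, for some $n$, permute the prefixes of length $n$, fix the prefix $1^n$, and leave the later coordinates unchanged.

Let $V_k$ be the group of finitely additive $\Z/2\Z$-valued functions $v$ on the compact open subsets of $\Omega$ such that $v(E_n)=0$ for all $n>k$. It is compact for pointwise convergence, and it is open in $V_{k+1}$. So $V=\bigcup_kV_k$ is a locally compact second countable group in which every $V_k$ is open. Each element of $\Lambda$ acts continuously on $V_k$ for all large $k$. Put $G=V\rtimes\Lambda$.

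For $\omega\in\Omega$, the Dirac mass $\delta_\omega$ is an element of order two in $V$. Since $V$ is abelian and $\Lambda$ preserves the measure, the law of $\langle\delta_\omega\rangle$ is a non-trivial compact IRS of $G$.

Let $K$ be a compact normal subgroup of $G$. Then $K\cap V\le V_k$ for some $k$. Suppose $v\in K\cap V$ is non-zero. By additivity, $v$ takes the value $1$ on some cylinder contained in $\Omega$ of length $n>k$. An element of $\Lambda$ maps this cylinder to $E_n$, and so conjugates $v$ out of $V_k$. This is impossible, so $K\cap V$ is trivial and $K$ centralizes $V$. As $\Lambda$ acts faithfully on $V$, we get $K\le V$, so $K$ is trivial.
\end{proof}

\section{Locally finite IRSs}\label{lf}

Let $F$ be the free group on $a$ and $b$. We build a tower of finite Schreier graphs $Z_1\leftarrow Z_2\leftarrow\cdots$ of $F$. At step $n$ we delete a few edges of $Z_n$, and we require the fundamental group of what remains to act on all later graphs through a fixed finite quotient. The difficulty is to keep the tower growing under these relations, while retaining most of the loops labelled $a$ and $b$.

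Making subgroups of infinite index finite one at a time is an idea found in the work of Ershov and Jaikin-Zapirain \cite{EJ} and in Wise's special quotient theorem \cite{Wi}. Cutting and regluing Schreier graphs to produce IRSs appears in \cite{Bo}. The construction below uses none of these results.

\subsection{Pieces and sites}
A \emph{graph} is a finite directed graph with edges labelled $a$ or $b$, in which each vertex has at most one incoming and at most one outgoing edge of each label. It is \emph{complete} if all these edges are present. Complete graphs are the same as finite right $F$-sets. Maps of graphs preserve labels and directions. Paths may run along edges in either direction, and each path reads an element of $F$. The closed paths at a vertex $v$ of $A$ read a finitely generated subgroup $\pi_1(A,v)\le F$. We write $|A|$ for the number of vertices.

Let $A$ be a graph and $X$ a complete graph. The graph $A\times X$ has pairs of vertices as vertices, and pairs of equally labelled edges as edges. An \emph{$A$-piece} of $X$ is the image in $X$ of a connected component of $A\times X$. The following facts are immediate.
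\begin{itemize}
\item Given maps $A'\to A$ and $X'\to X$, each $A'$-piece of $X'$ is sent into an $A$-piece of $X$.
\item If $A$ is a subgraph of a complete graph $Z$ and $X\to Z$ is a covering, the components of the preimage of $A$ are $A$-pieces of $X$.
\item A word that can be read in $A$ is read, from any vertex of $X$, inside an $A$-piece. In particular each orbit of $\pi_1(A,v)$ lies in an $A$-piece. Any two vertices of an $A$-piece differ by a word that can be read in $A$.
\end{itemize}

A \emph{system of relations} $\cR$ is a finite list of connected graphs $A_j$, with base vertices $v_j$ and finite index subgroups $L_j\le\pi_1(A_j,v_j)$. A complete graph $X$ is \emph{admissible} if every $L_j$ acts trivially on it. Its \emph{cells} are its $A_j$-pieces, for all $j$. In an admissible graph, each element of $L_j$ is read from every vertex along a closed path contained in a cell. Admissibility passes to products, to components, and to the induced action on subsets.

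If $\varphi$ is an integer-valued function on edges and $\gamma$ is a path, $\varphi(\gamma)$ denotes the signed sum of $\varphi$ along $\gamma$. A subgraph or path \emph{misses} $\varphi$ if it contains no edge of $\supp\varphi$.

\begin{definition}
Let $X$ be connected and admissible. A \emph{site} of $X$ is a pair $(D,\varphi)$, where $D$ is a connected subgraph and $\varphi$ is an integer-valued function on the edges of $X$ supported in $D$, such that:
\begin{enumerate}[(S1)]
\item every cell either misses $\varphi$ or is contained in $D$;
\item $\varphi$ vanishes on every closed path contained in a cell;
\item $\varphi$ does not vanish on some closed path of $D$.
\end{enumerate}
A graph $A$ is \emph{thin} if there is $m$ such that there are arbitrarily large connected admissible graphs in which every $A$-piece has at most $m$ vertices.
\end{definition}

Let $X'\to X$ be a connected admissible covering and $D'$ a component of the preimage of $D$. Then $D'$, with the pullback of $\varphi$ restricted to $D'$, is a site of $X'$. Indeed, cells are connected and map into cells, and some power of the path in (S3) lifts to a closed path of $D'$. Note also that a graph that maps to a thin graph is thin.

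\subsection{Three lemmas}
In this subsection $\cR$ is fixed.

\begin{lemma}\label{line}
Let $X$ be connected and admissible, with sites $(D_i,\varphi_i)$ for $1\le i\le t$, where $t\ge2$ and the $D_i$ are pairwise disjoint.
\begin{enumerate}[(1)]
\item If every $A$-piece of $X$ misses at least one $\varphi_i$, then $A$ is thin.
\item There are a connected admissible covering $Y\to X$ and an integer-valued function $\psi$ on the edges of $Y$ with the following properties. The function $\psi$ takes the value $1$ on some closed path, and vanishes on every closed path whose projection misses at least one $\varphi_i$. The support of $\psi$ lies over $\bigcup_i\supp\varphi_i$. Every connected subgraph of $X$ that misses all the $\varphi_i$ lifts isomorphically to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the free group on $\tau_1,\dots,\tau_t$. Put $c(e)=\tau_i^{\varphi_i(e)}$ for an edge $e$ of $D_i$, and $c(e)=1$ for all other edges. Extend $c$ multiplicatively to paths. By (S1) a cell misses all the $\varphi_i$ but at most one, so by (S2) $c$ is trivial on closed paths in cells. For any right $\Phi$-set $T$, make $X\times T$ an $F$-set by letting each edge $e$ act on the second coordinate by $c(e)$. Every $L_j$ acts trivially on this set.

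Fix a vertex $x_0$. By (S3), for each $i$ there is a closed path at $x_0$ whose image under $c$ is conjugate to a non-zero power of $\tau_i$. Let $\gamma$ be the product of these paths, and write $c(\gamma)=gwg^{-1}$ with $w$ cyclically reduced. Every $\tau_i$ has non-zero exponent sum in $w$, so it occurs in $w$. Let $w_0,\dots,w_{\ell-1}$ be the letters of $w$.

We define a right action of $\Phi$ on $\Z$. Start with the rule $k\cdot w_{k\bmod\ell}=k+1$, which is consistent because $w$ is cyclically reduced. Since $t\ge2$, the resulting $\tau_i$-arrows form disjoint finite directed segments. Close each segment into a cycle, and let $\tau_i$ fix all remaining integers. This action commutes with translation by $\ell$, and $0\cdot w=\ell$. So $k_0=0\cdot g^{-1}$ satisfies $k_0\cdot c(\gamma)=k_0+\ell$. For each $i$, the subgroup $\Phi_i=\langle\tau_j;\ j\ne i\rangle$ cannot cross a $\tau_i$-arrow of the original rule. Hence each of its orbits lies in an interval of at most $\ell$ integers.

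Let $Y_n$ be the component of $(x_0,k_0)$ in $X\times\Z/n\ell\Z$. It is admissible, and it has at least $n$ vertices. Let $A$ be as in (1). An $A$-piece of $Y_n$ projects to a subgraph missing some $\varphi_i$, so its second coordinates lie in one $\Phi_i$-orbit. It therefore has at most $\ell|X|$ vertices, which proves (1).

For (2), take $Y=Y_1$. For an edge $e$ of $X$ and $0\le k<\ell$, write $k\cdot c(e)=k'+\ell q$ with $0\le k'<\ell$. Let $\psi$ take the value $q$ on the lift of $e$ with initial second coordinate $k$. A closed path of $Y$ then lifts to a path in $X\times\Z$ that changes the second coordinate by $\ell$ times its $\psi$-value. This value is $1$ for the lift of $\gamma$ at $(x_0,k_0)$. It is $0$ if the projection misses some $\varphi_i$, by the bound on $\Phi_i$-orbits. The last two properties hold because $c$ is trivial outside the supports.
\end{proof}

In the next two lemmas, $Z$ is connected and admissible with $|Z|\ge2$, and $(D,\varphi)$ is a site of $Z$ with $D$ thin. We let $A$ be the graph obtained from $Z$ by deleting the edges of $\supp\varphi$.

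\begin{lemma}\label{thin}
The disjoint union $D\sqcup A$ is thin.
\end{lemma}

\begin{proof}
Choose $m$ and a large connected admissible graph $\Omega$ whose $D$-pieces have at most $m$ vertices. Let $X$ be a component of $Z^Z\times\Omega$ containing a vertex of the form $(\mathrm{id},\omega)$, where $Z^Z$ is the product of copies of $Z$ indexed by the vertices of $Z$. The coordinates give coverings $p_z\colon X\to Z$ for $z\in Z$, and $q\colon X\to\Omega$. For every vertex $x$ of $X$, the map $z\mapsto p_z(x)$ is a permutation of $Z$.

If $\Omega$ is large enough, there are vertices $x_z$ of $X$, for $z\in Z$, whose images under $q$ are pairwise at distance more than $3m+2|Z|$. Let $D_z$ be a component of $p_z^{-1}(D)$ that comes within distance $|Z|$ of $x_z$. It carries a site $(D_z,\varphi_z)$. The image under $q$ of any $D$-piece, and in particular of $D_z$, has diameter less than $m$. Hence the $D_z$ are pairwise disjoint, and no $D$-piece meets two of them. So every $D$-piece misses some $\varphi_z$.

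Now consider the $A$-piece coming from the component of $(v,x)$ in $A\times X$. Choose $z$ with $p_z(x)=v$. Then $p_z$ maps this piece into $A$, so the piece misses $\varphi_z$. We conclude by Lemma \ref{line}(1).
\end{proof}

\begin{lemma}\label{graft}
There are a connected admissible covering $Y\to Z$, distinct components $D_0$ and $D_1$ of the preimage of $D$, and an integer-valued function $\psi$ on the edges of $Y$, such that:
\begin{enumerate}[(1)]
\item $D_0$ maps isomorphically onto $D$;
\item $\psi$ takes the value $1$ on some closed path, and vanishes on all closed paths contained in a cell or in an $A$-piece;
\item the edges of $\supp\psi$, and all cells and $A$-pieces containing one of them, are disjoint from $D_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, there are $m$ and arbitrarily large connected admissible graphs $\Omega$ whose $D$-pieces and $A$-pieces have at most $m$ vertices. Fix vertices $v$ of $D$ and $\omega$ of $\Omega$. Let $O$ be the orbit of $\omega$ under $\pi_1(D,v)$, so that $|O|\le m$. Let $X$ be the $F$-orbit of $(v,O)$ in the product of $Z$ with the set of subsets of $\Omega$. It is a connected admissible covering of $Z$. Since $\pi_1(D,v)$ fixes $(v,O)$, the component $D_0'$ of the preimage of $D$ through this vertex is a copy of $D$.

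Define the \emph{height} of a vertex $(z,O')$ of $X$ to be the distance in $\Omega$ from $\omega$ to $O'$. It vanishes at $(v,O)$ and changes by at most $1$ along an edge. It varies by at most $m$ on any $D$-piece or $A$-piece, because a word that can be read in $D$ or in $A$ moves every point of $\Omega$ by at most $m$.

The height exceeds any prescribed $r$ somewhere, once $\Omega$ is large. Indeed, let $B$ be the ball of radius $r$ around $\omega$, whose size is bounded in terms of $r$. A uniformly random element of the transitive permutation group induced by $F$ on $\Omega$ sends $O$ to a set meeting $B$ with probability at most $m|B|/|\Omega|<1$.

Every vertex of $X$ is within distance $|Z|$ of the preimage of $D$. So for large $\Omega$ there are components $D_1'$ and $D_2'$ of this preimage such that heights on any two of $D_0',D_1',D_2'$ differ by more than $m$. No $A$-piece meets two of these three graphs. By (S1), a cell that does not miss the site on $D_1'$ or on $D_2'$ is contained in that graph.

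Apply Lemma \ref{line}(2) to the sites on $D_1'$ and $D_2'$, obtaining $Y$ and $\psi$. Let $D_0$ and $D_1$ be components of the preimages of $D_0'$ and $D_1'$. The graph $D_0'$ misses both sites, which gives (1). Each cell and each $A$-piece of $X$ misses at least one of the two sites, which gives (2). Those that do not miss both are disjoint from $D_0'$, which gives (3).
\end{proof}

\subsection{The tower}
Call $(\cR,Z,D,\varphi)$ a \emph{stage} if $Z$ is connected and admissible for $\cR$, $|Z|\ge2$, and $(D,\varphi)$ is a site of $Z$ with $D$ thin.

\begin{proposition}\label{step}
Let $(\cR,Z,D,\varphi)$ be a stage, let $A$ be $Z$ with the edges of $\supp\varphi$ deleted, and let $\varepsilon>0$. There is a stage $(\cR',Z',D',\varphi')$ such that:
\begin{enumerate}[(1)]
\item $\cR'$ is obtained by adding to $\cR$ all components of $A$, with suitable finite index subgroups;
\item $Z'$ covers $Z$, $|Z'|>|Z|$, and $|\supp\varphi'|\le\varepsilon|Z'|$;
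\item a proportion at least $1-\varepsilon$ of the vertices of $Z'$ lies in disjoint copies of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Y,D_0,D_1,\psi$ from Lemma \ref{graft}. Let $p$ be a large prime that does not divide the value of $\varphi$ on the path in (S3). For $i\in\Z/p\Z$, let $W_i$ be a copy of $Y$ if $i\in\{0,1\}$, and a copy of $Z$ otherwise. Each $W_i$ contains a \emph{marked} copy of $D$, namely $D_0$ or $D$. Form $Z'$ from the disjoint union of the $W_i$ by redirecting the marked edges: if $e$ is an edge of $D$ from $u$ to $u'$, its copy in $W_i$ now ends at the copy of $u'$ in $W_{i+\varphi(e)}$.

The graph $Z'$ is complete and covers $Z$. The marked copies merge into a $p$-sheeted covering $\widehat D$ of $D$, which is connected by the choice of $p$. Each vertex of $W_i$ is joined to a marked vertex by unmarked edges, so $Z'$ is connected.

\emph{The graph $Z'$ is admissible for $\cR$.} A path reading an element of some $L_j$ projects to a closed path in a cell of $Z$. If this cell misses $\varphi$, the path uses no altered edge. It is then a path of some $W_i$, so it is closed. Otherwise the cell lies in $D$, and the path stays in one component of the preimage of $D$. If this component is unmarked, it is unaltered and the path is closed. If it is $\widehat D$, the path is closed by (S2).

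\emph{The new site.} Let $\varphi'$ be $\psi$ on the unmarked edges of $W_0$, and zero elsewhere. Let $D'$ be the union of $\widehat D$ with all vertices and unmarked edges of $W_0$. It is connected. Take a closed path of $W_0$ with $\psi$-value $1$, and replace each of its marked edges by a path in $\widehat D$ with the same endpoints. This gives a closed path of $D'$ with $\varphi'$-value $1$.

By Lemma \ref{graft}(3), a cell or $A$-piece of $W_0$ that does not miss $\psi$ contains no marked vertex. So the corresponding component of the product graph is unaffected by the redirection. It follows that every cell or $A$-piece of $Z'$ that does not miss $\varphi'$ is one of these. It is contained in $D'$, and $\varphi'$ vanishes on its closed paths by Lemma \ref{graft}(2).

\emph{The new relations.} The copy of $D_1$ in $W_1$ is a component of the preimage of $D$ in $Z'$. So it carries a site for $\cR$, and it is thin. Both $D'$ and the copy of $A$ in $W_2$ miss this site. By Lemma \ref{thin} applied in $Z'$, the graph $D'\sqcup A$ is thin for $\cR$. Let $m\ge|Z'|$ be a bound as in the definition of thinness.

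For each component of $A$, choose a base vertex $v$, and take the intersection of all subgroups of index at most $m$ in $\pi_1(A,v)$. It has finite index, since $\pi_1(A,v)$ is finitely generated. This defines $\cR'$. The new subgroups act trivially on any complete graph whose $A$-pieces have at most $m$ vertices. Hence $Z'$ and the graphs witnessing the thinness of $D'\sqcup A$ are admissible for $\cR'$. So $D'$ is thin for $\cR'$. The cells for $\cR'$ are the old cells and the $A$-pieces, so $(D',\varphi')$ is a site for $\cR'$.

Finally, $|Y|$ and $|\supp\varphi'|$ do not depend on $p$, and each of the $p-2$ copies of $Z$ contains an unaltered copy of $A$. This gives (2) and (3) for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locfin}]
Let $\cR_1$ be empty. Let $Z_1$ consist of an $a$-cycle and a $b$-cycle of length $100$ sharing one vertex, completed by loops. Let $D_1$ be a single $a$-loop, with $\varphi_1=1$ on it. The graph $D_1$ is thin: consider the graphs on which $a$ acts trivially and $b$ acts as a long cycle. So we have a stage, and $|\supp\varphi_1|=\varepsilon_1|Z_1|$ with $\varepsilon_1=1/199$.

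For $n\ge2$, construct the stage $(\cR_n,Z_n,D_n,\varphi_n)$ from the previous one by Proposition \ref{step}, with $\varepsilon_n=2^{-n}/100$. Let $A_n$ be $Z_n$ with the edges of $\supp\varphi_n$ deleted.

Let $Z_\infty$ be the inverse limit of the $Z_n$ with its uniform probability measure, and let $G$ be the image of $F$ in the homeomorphism group of $Z_\infty$. The action on each $Z_n$ is transitive and $|Z_n|\to\infty$. Hence $G$ is infinite and residually finite, and it acts ergodically on $Z_\infty$. Let $\mu$ be the law of the stabilizer $H$ of a random point $z=(z_n)$. It is an ergodic IRS.

\emph{The group $H$ is almost surely locally finite.} The subgroups listed in $\cR_{n+1}$ act trivially on $Z_k$ for all $k>n$, hence on $Z_\infty$. So $\pi_1(A_n,v)$ has finite image in $G$ for each chosen base vertex $v$, and by conjugation for every vertex $v$. Fix $r$. The probability that $z_n$ lies within distance $r$ of an edge of $\supp\varphi_n$ is at most $\varepsilon_n$ times a constant depending on $r$. So almost surely there is an $n$ for which it does not. For this $n$, all words of length at most $r$ that fix $z$ belong to $\pi_1(A_n,z_n)$, so they generate a finite subgroup of $G$. As $r$ is arbitrary, $H$ is locally finite.

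\emph{The generators lie in $H$ with probability greater than $1/3$.} Let $s\in\{a,b\}$, and let $f_n$ be the proportion of vertices of $Z_n$ fixed by $s$. Then $f_1=99/199$, and Proposition \ref{step} gives $f_{n+1}\ge f_n-\varepsilon_n-\varepsilon_{n+1}$. Therefore
\[\mu(\{H;\ s\in H\})=\lim_nf_n\ge\frac{99}{199}-2\sum_n\varepsilon_n>\frac13 .\]
In particular $\mu$ is spanning, and $G$ is amenable by Theorem \ref{bdl}.

\emph{The group $G$ is not elementary amenable.} An infinite finitely generated elementary amenable group has an infinite virtually abelian quotient \cite[Chapter 1]{Hi}. Locally finite subgroups of such a quotient are finite, so $\mu$ would push forward to a spanning IRS consisting of finite groups. By Theorem \ref{compact}(1), the quotient would be locally finite, hence finite. This is a contradiction.
\end{proof}

\begin{remark}
We do not know whether every countable amenable group embeds in a group spanned by a locally finite IRS. By Theorem \ref{bdl}, no other countable group does.
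\end{remark}

\section{Kazhdan property (T)}\label{kazhdan}

We use Jolissaint's theorem \cite{Jo}. If $H$ has relative property (T) in $G$, then for every $\varepsilon>0$ there are a compact set $Q\subseteq G$ and $\alpha>0$ such that, in any unitary representation of $G$, every $(Q,\alpha)$-invariant unit vector is within distance $\varepsilon$ of an $H$-fixed vector.

\begin{proof}[Proof of Theorem \ref{T}]
Let $N$ be the normal closure of $\mu$. After enlarging $M$, we may assume that it is open in $N$. Let $\pi$ be a unitary representation of $G$ that almost has invariant vectors. As $G$ is $\sigma$-compact, there are unit vectors $\xi_n$ with $\|\pi(g)\xi_n-\xi_n\|\to0$ uniformly on compact subsets of $G$. Restricting to the closed span of their orbits, we may assume that the Hilbert space is separable.

By Jolissaint's theorem, $\|P_H\xi_n\|\to1$ for almost every $H$. Corollary \ref{fixed} now shows that $M$ fixes a non-zero vector, and that the normal subgroup generated by $M$ does too if $G$ is compactly generated. If $G$ is compactly generated and $\mu$ is spanning, we may take $M=G$.
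\end{proof}

\end{document}
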